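\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{op}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\SYT}{SYT}

\title{Obstructions and Sorting for Realizable Standard Young Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rectangular standard Young tableau is realizable if it records the order of the sums $x_i+y_j$. A staircase tableau is realizable if it encodes the order of the slopes spanned by a planar point set. For staircases, we give a polynomial-time randomized algorithm that sorts these slopes, or dually the vertices of a line arrangement, with $O(n^2)$ expected comparisons. This bound was known through Fredman's counting argument, which gives no efficient algorithm. For rectangles, we disprove the characterization of realizability conjectured by Araujo, Black, Burcroff, Gao, Krueger and McDonough, as well as their conjecture that random tableaux are close to realizable ones. We also show that the logarithm of the number of $n\times n$ tableaux whose $k\times k$ subtableaux are all realizable is $n^2/k$, up to a factor $O(\log^3 n)$.
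\end{abstract}

\maketitle

\section{Introduction}

Mallows and Vanderbei \cite{MV} asked which standard Young tableaux can describe the order of the entries of an addition table. Write $\SYT(m,n)$ for the set of standard Young tableaux with $m$ rows and $n$ columns. We call $T\in\SYT(m,n)$ \emph{realizable} if there are $x\in\R^m$ and $y\in\R^n$ such that $x_i+y_j<x_{i'}+y_{j'}$ whenever $T(i,j)<T(i',j')$. Araujo, Black, Burcroff, Gao, Krueger and McDonough \cite{A} proved that $n^{4n+o(n)}$ of the $n\times n$ tableaux are realizable, and that the corresponding number for staircase shapes is $n^{5n+o(n)}$. We study two questions that these counts leave open: how realizability can be refuted, and how a realizable tableau can be found with few comparisons.

An \emph{obstruction} in $T$ is a nonempty list of pairs of cells $(a_1,b_1),\dots,(a_\ell,b_\ell)$ with $T(a_s)<T(b_s)$ for all $s$, such that every row and every column contains as many $a_s$ as $b_s$, counted with repetition. By Gordan's theorem of the alternative, $T$ is realizable if and only if it has no obstruction. These are the cancellation conditions of measurement theory \cite{Scott}, where Fishburn \cite{Fishburn} showed that about $m+n$ distinct pairs may be needed. An obstruction whose $2\ell$ cells are distinct is a \emph{taboo configuration}. It is conjectured in \cite[Conjecture 4.1]{A} that every non-realizable tableau contains one. Our first result disproves this by encoding arbitrary linear systems.

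\begin{theorem}\label{thm:univ}
Let $A$ be a matrix with entries in $\{0,1,-1\}$, no zero row, $q$ columns and $\nu$ nonzero entries. For all $m\ge3\nu$ and $n\ge6q$ there is a $T\in\SYT(m,n)$ such that
\begin{enumerate}
\item[(i)] $T$ is realizable if and only if the system $Az>0$ has a solution;
\item[(ii)] $T$ has a taboo configuration if and only if a nonempty set of rows of $A$ sums to zero.
\end{enumerate}
Non-realizable tableaux without taboo configurations exist for all $m\ge15$ and $n\ge12$. For $n\ge15$, there is a non-realizable $n\times n$ tableau in which every obstruction repeats some pair at least $2^{\lfloor n/15\rfloor}$ times.
\end{theorem}

One may still hope that small obstructions account for most of non-realizability. Call $T$ \emph{$k$-locally realizable} if its restriction to any $k$ rows and $k$ columns is realizable. Let $\mathcal L_k(n)$ be the set of such tableaux in $\SYT(n,n)$. The next theorem measures the strength of these conditions for every $k$. Logarithms are in base $2$.

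\begin{theorem}\label{thm:local}
There are constants $c,C>0$ such that, for all $2\le k\le n$,
\[ c\,\frac{n^2}{k}\;\le\;\log|\mathcal L_k(n)|\;\le\;C\,\frac{n^2\log^3 n}{k}. \]
In particular, if $k=o(n/\log n)$, then almost all tableaux in $\mathcal L_k(n)$ are non-realizable.
\end{theorem}

For comparison, $\log|\SYT(n,n)|$ is of order $n^2\log n$. The upper bound uses a signed version of the hypergraph Moore bound, which Feige \cite{Feige} conjectured and which was proved up to logarithmic factors in \cite{GKM,HKM}. The lower bound perturbs a degenerate input, in the spirit of the adversary argument of Erickson and Seidel \cite{ES}.

The paper \cite{A} ends by conjecturing that a random rectangular tableau can be approximated by a realizable one. This fails in the norm used by the limit shape theorem of Pittel and Romik \cite{PR}.

\begin{theorem}\label{thm:random}
There is an $\eta>0$ such that, with probability tending to $1$, a uniformly random $T\in\SYT(n,n)$ satisfies $\max_{i,j}|T(i,j)-T'(i,j)|>\eta n^2$ for every realizable $T'$.
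\end{theorem}

We now turn to staircase tableaux, which the Edelman--Greene bijection identifies with sorting networks. A sorting network is \emph{realizable} if its swaps occur in the order of the slopes of the segments spanned by $n$ points in the plane. Finding the network from the points is the problem of sorting these slopes. Dually, it is the problem of sorting the vertices of an arrangement of $n$ lines by their first coordinates.

Fredman \cite{Fredman} proved that $M$ items with $P$ possible orders can be sorted with $\log P+2M$ comparisons. Together with the count of Goodman and Pollack \cite{GP}, this shows that $O(n^2)$ slope comparisons suffice. Steiger and Streinu \cite{SS} made this observation and showed that arbitrary sorting networks require $\Omega(n^2\log n)$. Fredman's procedure, like its extension by Chan and Zheng \cite{CZ}, works with the list of all possible orders. Here that list is superexponentially long, and membership in it is $\exists\R$-complete \cite{HM}. For the sums $x_i+y_j$, efficient algorithms with $O(n^2)$ comparisons were found in \cite{Lambert,SS}. For slopes, we know of no earlier polynomial-time algorithm with $o(n^2\log n)$ comparisons.

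\begin{theorem}\label{thm:sort}
Consider $n$ points in the plane with increasing first coordinates and pairwise distinct slopes. There is a randomized algorithm that sorts the $\binom n2$ slopes, accesses the points only by comparing two slopes, and makes $O(n^2)$ comparisons in expectation. It is always correct and runs in time polynomial in $n$.
\end{theorem}

The running time is a large polynomial, so we do not settle whether slopes can be sorted in $o(n^2\log n)$ \emph{time}. The algorithm works for a larger class of networks, which we call \emph{linearly realizable} (Definition~\ref{def:lin}). This has two consequences.

\begin{cor}\label{cor:lin}
The linearly realizable networks include all realizable networks, can be recognized in polynomial time, and number only $2^{O(n^2)}$. Each has an encoding with $O(n^2)$ bits from which it can be recovered in polynomial time.
\end{cor}

By contrast, there are $n^{n^2/2+o(n^2)}$ sorting networks, and the coordinates of a realization can require exponentially many bits \cite{GPS}. Linear relaxations of realizability go back at least to Bokowski and Richter \cite{BR}. We combine one with Clarkson's sampling method \cite{Clarkson,GW}. Kane, Lovett and Moran \cite{KLM} also use sampling and linear programming to save comparisons, for problems that are linear to begin with. The new point is that comparisons with the $\binom s2$ slopes spanned by $s$ of the points are linear in only $ns$ unknowns.

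Section~\ref{sec:rect} proves the three theorems on rectangular tableaux. Section~\ref{sec:stair} proves Theorem~\ref{thm:sort} and Corollary~\ref{cor:lin}. Section~\ref{sec:further} lists open problems.

\section{Rectangular Tableaux}\label{sec:rect}

Both of our constructions start from an addition table with equal entries and then break the ties. Suppose that $x\in\R^m$ has distinct entries, and that $y\in\R^n$ does too. Arrange the rows and columns in increasing order, and give the cell $(i,j)$ the \emph{value} $x_i+y_j$. A \emph{tie} is a pair of cells of equal value. A \emph{refinement} is a total order on the cells along which the values weakly increase.

\begin{lem}\label{lem:refine}
Every refinement is a standard Young tableau, and every pair in one of its obstructions is a tie.
\end{lem}

\begin{proof}
Values increase strictly along rows and columns, which gives the first claim. In an obstruction, the value of $b_s$ minus the value of $a_s$ is nonnegative for each $s$. These differences sum to zero by the row and column conditions, so they all vanish.
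\end{proof}

\subsection{Universality of obstructions}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
All parameters called \emph{free} below are chosen jointly linearly independent over $\mathbb Q$.

For each column $a$ of $A$, choose free numbers $s_{a,1},s_{a,2}$ and put $s_{a,3}=-s_{a,1}-s_{a,2}$. For each $h\in\{1,2,3\}$, give $y$ a free entry $y^0_{a,h}$ and the entry $y^1_{a,h}=y^0_{a,h}+s_{a,h}$.

Let row $r$ of $A$ have $\mu$ nonzero entries. List the $3\mu$ \emph{steps} $A_{ra}s_{a,h}$ with $A_{ra}\ne0$, ordered first by $h$ and then by $a$. They sum to zero. Start at a free number $x_{r,0}$ and add the steps one at a time. This gives a cycle of entries $x_{r,t}$ of $x$, indexed by $t$ modulo $3\mu$. We have used $3\nu$ entries of $x$ and $6q$ entries of $y$. Make all remaining entries free.

If step $t$ of cycle $r$ is $A_{ra}s_{a,h}$, it produces the tie
\begin{equation}\label{eq:ties}
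\begin{aligned}
x_{r,t}+y^0_{a,h}&=x_{r,t-1}+y^1_{a,h}&&\text{if }A_{ra}=1,\\
x_{r,t}+y^1_{a,h}&=x_{r,t-1}+y^0_{a,h}&&\text{if }A_{ra}=-1.
\end{aligned}
\end{equation}
A cycle uses each pair $(a,h)$ at most once, so these ties share no cells.

We claim that the entries of $x$ are distinct and that there are no other ties. By independence, a tie must involve two entries of one cycle and the two entries of $y$ belonging to one $(a,h)$. So consider the sum of the steps along an arc of a cycle. An index $a$ makes a nonzero contribution exactly when the arc contains one or two of its three steps. Contributions of different indices are linearly independent. The indices repeat with period $\mu$ around the cycle, so an arc of length between $2$ and $3\mu-2$ has at least two contributing indices. Its sum is therefore neither $0$ nor $\pm s_{a,h}$ for any $(a,h)$. Arcs of length $1$ or $3\mu-1$ have nonzero sums and give exactly the ties \eqref{eq:ties}. This proves the claim.

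Let $T$ be the refinement in which the cell on the left of each tie in \eqref{eq:ties} comes first. By Lemma~\ref{lem:refine}, an obstruction is a multiset of these ties. The row of $x_{r,t}$ contains the earlier cell of tie $t$ and the later cell of tie $t+1$. So the row conditions say that all ties of cycle $r$ have a common multiplicity $\lambda_r$. The column conditions then say that $\sum_r\lambda_rA_{ra}=0$ for every $a$.

Thus obstructions correspond to nonzero vectors $\lambda$ of nonnegative integers with $\lambda^{\mathsf T}A=0$. Taboo configurations correspond to those with entries in $\{0,1\}$. This proves (ii), and (i) follows from Gordan's theorem.

Finally, let $A$ be the matrix for which $\lambda^{\mathsf T}A=0$ is the system
\[ \lambda_i=\lambda_i',\qquad \lambda_{i+1}=\lambda_i+\lambda_i'\qquad(0\le i<t). \]
Here $q=2t$ and $\nu=5t$. Positive integer solutions exist, and every nonzero solution in nonnegative integers has $\lambda_t\ge2^t$. Taking $t=1$ and $t=\lfloor n/15\rfloor$ gives the last two assertions.
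\end{proof}

\begin{remark}
Exponential growth is the correct order. A minimal positive dependency among the inequalities of an $n\times n$ tableau has rank at most $2n$, and each inequality has a coefficient vector of norm at most $2$. By Cramer's rule and Hadamard's inequality, multiplicities up to $4^n$ always suffice.
\end{remark}

\subsection{An upper bound via Kikuchi graphs}

A \emph{comparison} is an unordered pair of cells $\{(i,j),(i',j')\}$ of the $n\times n$ square with $i\ne i'$ and $j\ne j'$. Let $e_1,\dots,e_n,f_1,\dots,f_n$ be the standard basis of $\R^{2n}$. The \emph{vector} of this comparison is $e_i+f_j-e_{i'}-f_{j'}$, with either choice of sign. Different comparisons have non-proportional vectors. A tableau is determined by the outcomes of all comparisons.

The next proof uses the Kikuchi graphs of \cite{WEM}, which were applied to the hypergraph Moore bound in \cite{GKM,HKM}. We need a dependency over $\R$ rather than modulo $2$, so we give a complete argument.

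\begin{lem}\label{lem:moore}
Let $28\log n\le k\le n$. Suppose that $z_1,\dots,z_M$ are the vectors of distinct comparisons, and that any set of at most $k/2$ of them is linearly independent. Then $M=O(n^2\log^2n/k)$.
\end{lem}

\begin{proof}
Put $\ell=\lfloor k/(28\log n)\rfloor$ and $L=\lceil(2\ell+4)\log n\rceil$. Then $L\le7\ell\log n\le k/4$. Let $V$ be the set of $0/1$ vectors in $\R^{2n}$ with $\ell$ ones in each half, so that $|V|\le n^{2\ell}$. For each $t$, the pairs $\{v,v+z_t\}$ contained in $V$ form a matching. The fraction of $V$ that it covers is
\[ 2\left(\frac{\ell(n-\ell)}{n(n-1)}\right)^2\ge\frac{\ell^2}{2n^2}. \]

Start a walk at a uniformly random point of $V$. At each time $t=1,\dots,M$, if the current point is covered by the $t$-th matching, toss a fair coin and move to the partner on heads. Each step preserves the uniform distribution. So the expected number of tosses is at least $M\ell^2/(2n^2)$.

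Now fix the starting point, and consider runs of the walk that make at least $L$ tosses. Suppose that two different sequences of $L$ outcomes lead to the same point just after the $L$-th toss. Subtracting the two displacements gives a linear relation among at most $2L\le k/2$ of the $z_t$. At the first toss where the sequences differ, the two runs are at the same point at the same time $t$, and exactly one of them moves. Hence $z_t$ has a nonzero coefficient in the relation, contrary to the hypothesis.

It follows that at most $|V|$ sequences of $L$ outcomes can occur. The walk therefore makes at least $L$ tosses with probability at most $|V|2^{-L}\le n^{-4}$. Since $M\le n^4$, the expected number of tosses is at most $L+1$. We conclude that $M\le2n^2(L+1)/\ell^2=O(n^2\log^2n/k)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:local}]
For $k<28\log n$, the bound follows from $|\SYT(n,n)|\le(n^2)!$. Otherwise, call a set of comparisons \emph{shattered} if every assignment of outcomes to it occurs in $\mathcal L_k(n)$.

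Suppose that at most $k/2$ vectors of a shattered set satisfy a nontrivial relation $\sum\lambda_tz_t=0$. Choose a tableau in $\mathcal L_k(n)$ whose outcomes require $\lambda_t\langle z_t,(x,y)\rangle>0$ whenever $\lambda_t\ne0$. These inequalities are contradictory, and they involve at most $k$ rows and $k$ columns. This contradicts local realizability.

By Lemma~\ref{lem:moore}, every shattered set therefore has size at most $\Delta=O(n^2\log^2n/k)$. The Sauer--Shelah lemma \cite{Sauer} states that a family of binary strings of length $N$ that shatters no $\Delta+1$ positions has at most $\sum_{i\le\Delta}\binom Ni$ members. Here $N\le n^4$, so $\log|\mathcal L_k(n)|=O(\Delta\log n)$.
\end{proof}

\subsection{Free ties and a lower bound}

A \emph{circuit} is a minimal set of comparisons whose vectors are linearly dependent. Every circuit has at least three elements. Given $x,y\in\R^n$, call a tie \emph{free} if it belongs to no circuit consisting of at most $2k$ ties.

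\begin{lem}\label{lem:free}
There is a constant $c'>0$ such that, for $2\le k\le n/2$, there are $x,y\in\R^n$, each with distinct entries, that have at least $c'n^2/k$ free ties.
\end{lem}

\begin{proof}
Let $K\ge1600$ be an integer constant and put $N=Kkn^2$. Choose all $2n$ entries independently and uniformly from $\{1,\dots,N\}$. Any $\rho$ independent linear equations hold simultaneously with probability at most $N^{-\rho}$.

A given comparison is a tie with probability at least $1/(2N)$, since its two sums are independent, identically distributed, and take fewer than $2N$ values. The probability that it is a tie and that $x$ or $y$ has a repeated entry is at most $n^2/N^2\le1/(4N)$. There are at least $n^4/8$ comparisons. If we count ties only when $x$ and $y$ each have distinct entries, their expected number is thus at least
\[ \frac{n^4}{32N}=\frac{n^2}{32Kk}. \]

Consider a circuit with $s$ elements, where $3\le s\le2k$. Each coordinate that occurs in it occurs at least twice, so it uses at most $2s$ coordinates. The number of such circuits is at most
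\[ \binom{2n}{2s}\binom{16s^4}{s}\le(400n^2s)^s. \]
Each has rank $s-1$, and so consists of ties with probability at most $N^{1-s}$. Since $400s/(Kk)\le1/2$, the expected number of ties that are not free is at most
\[ N\sum_{s=3}^{2k}s\left(\frac{400s}{Kk}\right)^s\le N\left(\frac{400}{Kk}\right)^3\sum_{s\ge3}s^42^{3-s}=\frac{C_0n^2}{(Kk)^2}, \]
where $C_0$ is an absolute constant. For $K\ge64C_0$, the difference of the two expectations is at least $n^2/(64Kk)$. Some outcome attains this bound.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:local}]
For $k>n/2$, the bound follows from the count of realizable tableaux in \cite[Theorem 1.1]{A}. Otherwise take $x,y$ from Lemma~\ref{lem:free}. A small generic perturbation of $(x,y)$ gives a realizable refinement $T_0$.

Three cells of equal value would give a circuit of three ties. So no third cell has the same value as the two cells of a free tie. We may therefore reverse any set of free ties in $T_0$, which yields at least $2^{c'n^2/k}$ different refinements $T$.

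Suppose that one such $T$ has an obstruction inside $k$ rows and $k$ columns. By Lemma~\ref{lem:refine}, it consists of ties. Their vectors satisfy a linear relation with all coefficients nonzero, so each of these ties lies in a circuit made of these ties. The vectors span a space of dimension less than $2k$, so each such circuit has at most $2k$ elements. Hence none of the ties is free, and the obstruction is also an obstruction in $T_0$. This is impossible, so $T\in\mathcal L_k(n)$.

The last assertion of the theorem follows because only $2^{O(n\log n)}$ tableaux are realizable.
\end{proof}

\subsection{Random tableaux}

Pittel and Romik \cite[Theorem 1]{PR} proved that, for a uniformly random $T\in\SYT(n,n)$,
\[ \max_{i,j}\bigl|n^{-2}T(i,j)-F(i/n,j/n)\bigr|\longrightarrow0 \]
in probability. Here $F:[0,1]^2\to[0,1]$ is continuous and nondecreasing in each variable. The level set $F(s,t)=1/2$ is the antidiagonal $s+t=1$. For $0<\theta<\pi/2$, the level set $F(s,t)=(1-\cos\theta)/2$ is the curve
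\begin{equation}\label{eq:level}
s+t=\frac2\pi\left(u\arctan\frac{u\cos\theta}{\sqrt{\sin^2\theta-u^2}}+\arctan\frac{\sqrt{\sin^2\theta-u^2}}{\cos\theta}\right),
\end{equation}
where $u=s-t$ and $|u|\le\sin\theta$. In particular, $F(s,0)=(1-\sqrt{1-s^2})/2$ and $F(s,s)=(1-\cos\pi s)/2$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Put $(s_1,s_2,s_3)=(\frac16,\frac12,\frac56)$ and $(t_1,t_2,t_3)=(0,\frac16,\frac12)$. We claim that
\[ F(s_1,t_2)=F(s_2,t_1),\qquad F(s_2,t_3)=F(s_3,t_2),\qquad F(s_3,t_1)<F(s_1,t_3). \]
In the first relation both sides equal $(2-\sqrt3)/4$, and in the second both equal $1/2$. The point $(s_3,t_1)$ lies on the level curve with $\sin\theta=5/6$. At $u=-1/3$, the right side of \eqref{eq:level} for this curve is
\[ \frac2\pi\left(\frac13\arctan\frac{\sqrt{11/21}}3+\arctan\sqrt{21/11}\right)<\frac2\pi(0.081+0.95)<\frac23=s_1+t_3. \]
So $(s_1,t_3)$ lies strictly above the curve, which proves the third relation.

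Increase $s_3$ slightly, and then increase $s_2$ by a much smaller amount. In all three relations the left side is now smaller than the right side, by at least some $5\eta>0$. With probability tending to $1$, every tableau within $\eta n^2$ of $T$ satisfies the same three inequalities at the nearest cells. Each $s_i$ and each $t_j$ appears once on the left and once on the right, so these inequalities form an obstruction.
\end{proof}

\section{Staircase Tableaux}\label{sec:stair}

In a sorting network on $n$ wires, every two wires are swapped exactly once. We identify the network with the resulting total order $\prec$ on the pairs in $[n]$. For pairs $e=\{i<j\}$ and $f=\{k<l\}$, and an $n\times n$ matrix $D$, put
\[ \ell_{e,f}(D)=D_{jl}-D_{jk}-D_{il}+D_{ik}. \]

\begin{definition}\label{def:lin}
A sorting network is \emph{linearly realizable} if there is a real matrix $D$ such that $\ell_{e,f}(D)>0$ whenever $e\prec f$, and $\ell_{e,f}(D)<0$ whenever $f\prec e$.
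\end{definition}

Every realizable network is linearly realizable. Indeed, let $p_1,\dots,p_n$ have increasing first coordinates, and take $D_{ik}=\det(p_i,p_k)$. Then $\ell_{e,f}(D)=\det(p_j-p_i,\,p_l-p_k)$, which is positive exactly when $e$ has a smaller slope than $f$.

From now on, $\prec$ is an unknown linearly realizable network, and a \emph{comparison} asks whether $e\prec f$. The key observation is that if $f\subseteq S$, then $\ell_{e,f}$ involves only the $n|S|$ entries of $D$ in the columns indexed by $S$. We use three known facts.

\begin{enumerate}
\item[(F1)] The order of the pairs containing $i$ can be found for all $i$ with a total of $O(n^2)$ comparisons and time. This is the construction of a line arrangement, and it applies equally to pseudolines \cite{EOS,EG}.
\item[(F2)] Sorted lists of lengths $a$ and $b$ can be merged with $O(\varphi(a,b))$ comparisons, where $\varphi(a,b)=a\log(2+b/a)$ and $\varphi(0,b)=0$ \cite{HL}.
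\item[(F3)] The point of least norm in a nonempty rational polyhedron can be computed exactly in polynomial time \cite{KTK}.
\end{enumerate}

The function $\varphi$ is concave, homogeneous of degree one, and nondecreasing in both arguments. In particular, it is superadditive. The following is a form of the sampling lemma of \cite{Clarkson,GW}.

\begin{lem}\label{lem:sample}
Let $(K_e)_{e\in U}$ be finitely many polyhedra in $\R^d$ with a common point. For $Q\subseteq U$, let $D(Q)$ be the point of least norm in $\bigcap_{e\in Q}K_e$. If $Q$ contains each element of $U$ independently with probability $p$, then the expected number of $e\in U$ with $D(Q)\notin K_e$ is at most $d/p$.
\end{lem}

\begin{proof}
Call $e\in Q$ \emph{essential} if $D(Q\setminus\{e\})\notin K_e$. By the optimality conditions and Carath\'eodory's theorem, $D(Q)$ is already the point of least norm subject to at most $d$ of the defining inequalities. So at most $d$ elements of $Q$ are essential. For each $e$, the map $Q\mapsto Q\cup\{e\}$ shows that
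\[ \Pr[D(Q)\notin K_e]=\frac{1-p}{p}\,\Pr[e\in Q\text{ and $e$ is essential}]. \]
Sum over $e$.
\end{proof}

Put $R=\lceil\log n\rceil$. Choose nested random sets of points and of pairs,
\[ [n]=S_0\supseteq S_1\supseteq\dots\supseteq S_R,\qquad \binom{[n]}2=Q_0\supseteq Q_1\supseteq\dots\supseteq Q_R, \]
by keeping each element at each step independently with probability $1/2$. Set $S_{R+1}=Q_{R+1}=\emptyset$, and let $\Theta_r$ be the set of pairs contained in $S_r$. Removing $\Theta_r$ cuts the order $\prec$ into intervals, which we call the \emph{gaps of level $r$}.

A gap may contain many pairs, for example all pairs through one point. However, it rarely contains many disjoint pairs. For a gap $G$, let $\tau(G)$ be the maximum number of pairwise disjoint pairs in $G$. Put
\[ W_r=\sum_G|G|\,\tau(G), \]
where the sum is over the gaps of level $r$.

\begin{lem}\label{lem:gaps}
For $1\le r\le R+1$, we have $\E W_r\le3\cdot4^rn^2$.
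\end{lem}

\begin{proof}
For $r=R+1$, use $\tau\le n\le4^r$. Let $r\le R$ and fix a pair $e$. Scan the pairs after $e$ in the order $\prec$, and select each one that is disjoint from all those selected before it. This gives a sequence $f_1,f_2,\dots$ that does not depend on the random choices. Its members lie in $\Theta_r$ independently, each with probability $4^{-r}$.

Let $t$ be the number of members that precede the first one in $\Theta_r$, or the length of the sequence if there is none. Then $\E t\le4^r$. If $e\notin\Theta_r$, every pair after $e$ in its gap meets one of $f_1,\dots,f_t$. So at most $2t$ of those pairs can be pairwise disjoint. The same argument applies to the pairs before $e$. Thus $e$ contributes at most $1+4\cdot4^r$ to $\E W_r$, and there are at most $n^2/2$ choices of $e$.
\end{proof}

We can now describe the algorithm. It first applies (F1). Put $E_j=Q_j\cup\Theta_j$, so that $E_{R+1}$ is empty and $E_0$ contains all pairs. For $j=R,R-1,\dots,0$, phase $j$ starts with $E_{j+1}$ sorted and inserts the \emph{new} pairs $E_j\setminus E_{j+1}$ in three steps.

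\begin{enumerate}
\item[(1)] \emph{Fit.} For $j<r\le R$ and $e\notin\Theta_r$, let $K^r_e\subseteq\R^{[n]\times S_r}$ be the polyhedron with one inequality for each $f\in\Theta_r$:
\[ \ell_{e,f}(D)\ge1\ \text{ if }e\prec f,\qquad \ell_{e,f}(D)\le-1\ \text{ if }f\prec e. \]
For fixed $r$, these polyhedra have a common point, by Definition~\ref{def:lin} and scaling. Since $\Theta_r\subseteq E_{j+1}$, we know $K_e^r$ for every $e\in Q_{j+1}\setminus\Theta_r$. Compute the point $D^r$ of least norm in the intersection of these known polyhedra. This uses no comparisons.

\item[(2)] \emph{Guess.} For each new pair $e$, try $r=j+1,j+2,\dots$ in turn. Guess that the number of elements of $\Theta_r$ preceding $e$ equals the number of $f\in\Theta_r$ with $\ell_{e,f}(D^r)<0$. Test the guess with at most two comparisons. Stop at the first correct guess, and call that value of $r$ the \emph{level} of $e$. Level $R+1$ has a single gap, so its guess is always correct.

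\item[(3)] \emph{Merge.} Treat $r=j+1,\dots,R+1$ in turn, and for each $r$ treat every gap $G$ of level $r$. Find a maximal set of disjoint pairs among the new pairs of level $r$ in $G$. Its at most $2\tau(G)$ points meet all of those new pairs. Group the new pairs accordingly into at most $2\tau(G)$ lists, each consisting of pairs with a common point. Each list is already sorted, by (F1). Merge the lists in a balanced binary tree. Then use (F2) to merge the result with the part of the current sorted list that lies in $G$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:sort}]
Every guess is tested, so the output is correct. The algorithm solves $O(\log^2n)$ least-norm problems. Each has at most $n^2$ variables and $n^4$ inequalities, with coefficients in $\{0,1,-1\}$. By (F3), the running time is polynomial.

Let $M_{j,r}$ be the number of new pairs of level $r$ in phase $j$. We first show that
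\begin{equation}\label{eq:late}
\E M_{j,r}\le8n^2/2^r\qquad(0\le j<r\le R+1).
\end{equation}
For $r=j+1$, this follows from $\E|E_j|\le n^2/2^j$.

For larger levels, fix $j<r\le R$ and put $p=2^{-j-1}$. Call $e\notin\Theta_r$ a \emph{violator} if $D^r\notin K^r_e$. The guess of level $r$ can be wrong only for a violator. Given $S_r$, Lemma~\ref{lem:sample} bounds the expected number of violators by $n|S_r|/p$.

The set of violators is determined by $S_r$ and $Q_{j+1}$, so condition on both. A violator is not in $Q_{j+1}$, so it lies in $Q_j$ with probability $p/(1-p)\le2p$. It also has a point outside $S_r$. That point lies in $S_j$ with probability at most $2^{-j}$, so the violator lies in $\Theta_j$ with probability at most $2p$. Hence the expected number of new violators is at most $4n\,\E|S_r|=4n^2/2^r$. Every new pair of level $r+1$ is such a violator, which proves \eqref{eq:late}.

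We now count the comparisons spent on pairs of level $r$ in phase $j$. Step (2) uses at most $2rM_{j,r}$. If a gap $G$ contains $m_G\ge1$ of these pairs, then step (3) uses
\[ O\bigl(m_G\log(2\tau(G))+\varphi(m_G,|G|)\bigr)=O\bigl(\varphi(m_G,|G|\,\tau(G))\bigr) \]
comparisons in $G$. By superadditivity, the sum over all gaps is $O(\varphi(M_{j,r},W_r))$. Jensen's inequality, \eqref{eq:late} and Lemma~\ref{lem:gaps} give
\[ \E\,\varphi(M_{j,r},W_r)\le\varphi\bigl(8n^2/2^r,\;3\cdot4^rn^2\bigr)=O(rn^2/2^r). \]
For each $r$ there are $r$ possible values of $j$. Including (F1), the expected total is therefore
\[ O\Bigl(n^2+n^2\sum_{r\ge1}r^22^{-r}\Bigr)=O(n^2).\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lin}]
We saw above that realizable networks are linearly realizable. Testing Definition~\ref{def:lin} is a linear program of polynomial size.

The analysis of the algorithm used only linear realizability. In expectation, the algorithm tosses $O(n^2)$ coins to choose the sets $S_r$ and $Q_r$, and it receives $O(n^2)$ binary answers. So for every linearly realizable network, some run consumes $O(n^2)$ bits of these two kinds in total. Record those bits in the order in which they are read. Replaying the algorithm on this string recovers the network in polynomial time. Different networks receive different strings, so there are $2^{O(n^2)}$ of them.
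\end{proof}

\section{Further Directions}\label{sec:further}

The main algorithmic question concerns running time. Our algorithm spends most of its time on least-norm problems with up to $n^2$ variables.

\begin{op}
Can the vertices of a line arrangement be sorted in $o(n^2\log n)$ time on the real RAM? Is there a deterministic polynomial-time algorithm with $O(n^2)$ comparisons?
\end{op}

Our linearization uses that the numerator and the denominator of a slope are both differences. Squared distances contain the cross terms $\langle p_i,p_j\rangle$, and the same substitution does not reduce the number of unknowns.

\begin{op}
Can the distances among $n$ points in the plane be sorted in polynomial time with $O(n^2)$ comparisons? What about the values $f(x_i,y_j)$ of an arbitrary fixed polynomial, which define the $f$-realizable tableaux of \cite{A}?
\end{op}

Every tableau with two rows is realizable \cite{MV}, while Theorem~\ref{thm:univ} gives counterexamples to the taboo conjecture once the shape is large enough in both directions.

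\begin{op}
For which $m$ does every non-realizable tableau with $m$ rows contain a taboo configuration? In particular, does this hold for $m=3$?
\end{op}

Finally, Theorem~\ref{thm:local} leaves a logarithmic gap, and we do not know its analogue for staircases.

\begin{op}
Is $\log|\mathcal L_k(n)|=\Theta(n^2/k+n\log n)$ for all $k$ larger than some constant? How many sorting networks have the property that every restriction to $k$ wires is realizable?
\end{op}

\end{document}
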